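\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\eps}{\varepsilon}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ccl}{ccl}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}

\begin{document}
\title{The largest complete minor in a random graph: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Write $\ccl(G)$ for the largest $k$ such that $K_k$ is a minor of~$G$.
Fountoulakis, K\"uhn and Osthus proved that for every $\eps>0$ there is a $C$
such that, for $C/n\le p\le 1-\eps$, asymptotically almost surely
$\ccl(G_{n,p})=(1\pm\eps)n/\sqrt{\log_b(np)}$, where $b=1/(1-p)$.
We give a short proof from first principles which treats this whole range
at once. The lower bound comes from a greedy algorithm with two rules,
analysed by the second moment method. The same algorithm gives their result
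that $\ccl(G_{n,c/n})$ has order~$\sqrt n$ for each fixed $c>1$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Main results}

A \emph{$K_k$ minor} in a graph $G$ consists of $k$ disjoint non-empty connected
sets of vertices, its \emph{branch sets}, with an edge of $G$ between any two
of them. The largest $k$ for which $G$ has such a minor is denoted by $\ccl(G)$.
We study this parameter for the random graph $G_{n,p}$ on
$V:=\{1,\dots,n\}$, in which each pair is an edge with probability~$p$,
independently of all others. The abbreviation \emph{a.a.s.} (asymptotically
almost surely) means with probability $1-o(1)$ as $n\to\infty$.

Motivated by Hadwiger's conjecture, Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE}
found the asymptotic value of $\ccl(G_{n,p})$ for constant~$p$. Krivelevich and
Sudakov~\cite{KS} obtained its order of magnitude when $np$ is at least a fixed
positive power of~$n$. Fountoulakis, K\"uhn and Osthus~\cite{FKO} then determined
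the asymptotic value all the way down to large constant average degree.
The purpose of this paper is to give a simpler proof of their results.

\begin{thm}[\cite{BCE,FKO}]\label{thm:main}
Given $\eps>0$, there is a $C=C(\eps)$ with the following property.
If $C/n\le p\le 1-\eps$ and $b:=1/(1-p)$, then a.a.s.
\[
\ccl(G_{n,p})=(1\pm\eps)\frac{n}{\sqrt{\log_b(np)}}.
\]
\end{thm}

For $p=o(1)$ we have $\ln b=(1+o(1))p$. Applying Theorem~\ref{thm:main} with
$\eps/2$ therefore gives the main theorem of~\cite{FKO} in its original form.

\begin{corollary}[{\cite[Theorem~1]{FKO}}]\label{cor:main}
Given $\eps>0$, there is a $C=C(\eps)$ such that for $C/n\le p=o(1)$ a.a.s.
\[
\ccl(G_{n,p})=(1\pm\eps)\sqrt{\frac{n^2p}{\ln(np)}}.
\]
\end{corollary}

A second choice of parameters in the same argument covers every constant
average degree above~$1$.

\begin{thm}[\cite{FKO}]\label{thm:sparse}
Fix $c>1$. Then there is a $\delta=\delta(c)>0$ for which a.a.s.
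$\delta\sqrt n\le\ccl(G_{n,c/n})\le 2\sqrt{cn}$.
\end{thm}

Our proof of Theorem~\ref{thm:main} quotes no result on minors or on random
graphs. For Theorem~\ref{thm:sparse} we use, as does~\cite{FKO}, the long path
theorem of Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}, which is stated in
Section~\ref{sec:sparse}.

\subsection{Related results and open questions}

Fountoulakis, K\"uhn and Osthus~\cite{FKO2} adapted their method to random
regular graphs of fixed degree, with Hall's theorem in place of a greedy
matching. From this they deduced the order of $\ccl(G_{n,p})$ just above the
critical window.

A different approach goes through expansion. Krivelevich~\cite{Kriv} reproved
Theorem~\ref{thm:sparse} by finding an expander of linear order in $G_{n,c/n}$ and
using the fact that such expanders have large complete minors. Krivelevich and
Nenadov~\cite{KN} used random walks to find complete minors of order
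$\Omega(\sqrt{nd/\log d})$ in graphs of maximum degree $d$ with sufficiently strong
edge expansion. Li, Xu and Zhou~\cite{LXZ} recently showed that a Cheeger
constant of order $d$ is enough for this. These results apply to many more
graphs than ours, but they lose a constant factor and so do not give
Theorem~\ref{thm:main}. We are not aware of an earlier proof of the sharp
lower bound for bounded $np$ other than that in~\cite{FKO}.

Our argument leaves a gap between the two constants in
Theorem~\ref{thm:sparse}. We do not know whether $\ccl(G_{n,c/n})/\sqrt n$
converges in probability for fixed $c>1$.

\subsection{Strategy of the proofs}

The upper bound is the first moment argument of~\cite{BCE,FKO}. We shorten the
calculation by counting forests rather than families of branch sets, using the
standard encoding of a rooted forest by the parents of its vertices.

For the lower bound we keep the framework of~\cite{FKO}. A first round of
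random edges provides a long path. Most of it is cut into candidate branch sets
and the rest is held in reserve. A second round joins all but at most
$\delta^2n$ pairs of candidates, where $\delta$ is a small constant. The
remaining pairs are joined through segments of the reserve, and candidates
lying in too many of these pairs are discarded.

Most of the work in~\cite{FKO} goes into this last step. It is carried out in
logarithmically many stages, each with its own path length and degree threshold.
Each stage needs a large matching in an auxiliary random graph with dependent
edges. Our contribution is to replace this by a single pass along the reserve,
governed by one quantity: the square root of the current number $u$ of unjoined
pairs. If some candidate lies in more than $\sqrt u$ of these pairs, we discard
it. This lowers $\sqrt u$ by at least~$1/2$, so it happens at most
$2\delta\sqrt n$ times. Otherwise we walk along the reserve until we can join
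\emph{some} pair. The degree bound $\sqrt u$ is just what the second moment
method needs to show that this takes $O(\sqrt{n/u})$ vertices on average.
Summing over $u\le\delta^2n$ gives $O(\delta n)$ vertices in total.

\section{The upper bound of Theorem~\ref{thm:main}}\label{sec:upper}

Throughout the proof of Theorem~\ref{thm:main} we assume that $\eps<1$ and
that $C$ is large in terms of~$\eps$. Put $d:=np$ and $s:=\sqrt{\log_b d}$, so
that the value we are aiming for is $n/s$. Since $p\le\ln b\le p/(1-p)\le p/\eps$,
we have
\begin{equation}\label{eq:s}
\frac{\eps\ln d}{p}\le s^2\le\frac{\ln d}{p}
\qquad\text{and}\qquad
\Big(\frac ns\Big)^2\ge\frac{nd}{\ln d}\ge n.
\end{equation}

Let $k:=\lceil(1+\eps)n/s\rceil$, and let $\cF$ be the family of forests on
subsets of $V$ with exactly $k$ components. Call $F\in\cF$ a \emph{witness} if
$F\subseteq G_{n,p}$ and $G_{n,p}$ has an edge between any two components
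of~$F$. Spanning trees of the branch sets of a $K_k$ minor form a witness, so it
suffices to show that a.a.s.\ there is none.

Root each component of $F\in\cF$ at its least vertex. Then $F$ is determined by
the list which records for every $v\in V$ either `absent', or `root', or the
parent of~$v$. Exactly $e(F)$ entries are of the last kind. Hence
\begin{equation}\label{eq:forests}
\sum_{F\in\cF}p^{e(F)}\le(1+1+np)^n=(d+2)^n.
\end{equation}

Now fix $F\in\cF$ and let $n_1,\dots,n_k$ be the orders of its components.
Define $\eta>0$ by $1-\eta=(1+\eps)^{-2}$. By the Cauchy--Schwarz inequality,
$2\sum_{i<j}n_in_j=(\sum_i n_i)^2-\sum_i n_i^2\le(1-1/k)n^2$. So the average of
$n_in_j$ over the pairs $i<j$ is at most $(n/k)^2\le(1-\eta)s^2$. The function
$y\mapsto b^{-y}$ is convex and decreasing, and $b^{s^2}=d$. Thus
\[
\sum_{i<j}b^{-n_in_j}\ge\binom k2 d^{\eta-1}\ge\frac{k^2d^{\eta-1}}4
\stackrel{\eqref{eq:s}}{\ge}\frac{nd^\eta}{4\ln d}.
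\]
The conditions defining a witness concern disjoint sets of potential edges, so
\[
\prob(F\text{ is a witness})=p^{e(F)}\prod_{i<j}\big(1-b^{-n_in_j}\big)
\le p^{e(F)}\exp\Big(-\frac{nd^\eta}{4\ln d}\Big).
\]
By~\eqref{eq:forests}, the expected number of witnesses is at most
$\exp\big(n\ln(d+2)-nd^\eta/(4\ln d)\big)$, which is at most $e^{-n}$ as $d\ge C$.
So a.a.s.\ $\ccl(G_{n,p})\le k-1<(1+\eps)n/s$.

\section{The lower bound of Theorem~\ref{thm:main}}\label{sec:lower}

The lower bounds in both theorems follow from a lemma about adding random
edges to a path.

\begin{lemma}\label{lem:path}
Fix $0<\delta<1$. Suppose that $r\in(0,1)$ and positive integers $k,t$, all
depending on~$n$, satisfy
\begin{equation}\label{eq:hyp}
rt\ge\frac1{\sqrt n}\qquad\text{and}\qquad k^2(1-r)^{t^2}\le\delta^2n.
\end{equation}
Let $P$ be any fixed path on at least $kt+40\delta n$ vertices of~$V$. Then
a.a.s.
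\[
\ccl(P\cup G_{n,r})\ge k-2\delta\sqrt n.
\]
\end{lemma}

We deduce the lower bound of Theorem~\ref{thm:main} in
Section~\ref{sec:param}, and prove the lemma in
Sections~\ref{sec:cand}--\ref{sec:analysis}.

\subsection{Choosing the path and the parameters}\label{sec:param}

Let $\delta:=\eps/50$, and put
\[
p_1:=1-(1-p)^\delta\ge\delta p,\qquad
p_2:=1-(1-p)^{1-\delta}\ge(1-\delta)p\ge p/2.
\]
As $(1-p_1)(1-p_2)=1-p$, we may generate $G_{n,p}$ as the union of independent
random graphs $G_{n,p_1}$ and $G_{n,p_2}$.

A.a.s.\ $G_{n,p_1}$ has a path $P$ on at least $(1-\delta)n$ vertices. This is
classical~\cite{AKS,Vega}, and we recall the proof by Ben-Eliezer, Krivelevich
and Sudakov~\cite{BKS}. The probability that some two disjoint sets, each of size at
least $\delta n/2$, have no edge between them is at most
$3^n\exp(-\delta^3Cn/4)=o(1)$. Suppose there are no such sets, and run a depth
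first search. At all times the stack is a path, and no edge joins a finished
vertex to an unvisited one. Each step lowers the number of unvisited vertices
minus the number of finished vertices by one, so at some moment these numbers
are equal. Both are then less than $\delta n/2$, and the stack is the required
path.

We apply Lemma~\ref{lem:path} to this path, with
\[
r:=p_2,\qquad t:=\Big\lceil\frac s{\sqrt{1-\delta}}\Big\rceil,\qquad
k:=\Big\lfloor\frac{(1-41\delta)n}t\Big\rfloor.
\]
The path is long enough, and $(1-r)^{t^2}\le(1-p)^{s^2}=1/d$.
Both conditions in~\eqref{eq:hyp} now follow from~\eqref{eq:s} and $d\ge C$:
\[
(rt)^2\ge\frac{p^2s^2}4\ge\frac{\eps d\ln d}{4n}\ge\frac1n,
\qquad
k^2(1-r)^{t^2}\le\frac{n^2}{s^2d}\le\frac n{\eps\ln d}\le\delta^2n.
\]
By~\eqref{eq:s} we also have $n/s\ge\sqrt n$ and
$s^2\ge\eps\min\{\sqrt n,\frac12\ln n\}$ (for the latter, consider whether or
not $p\le n^{-1/2}$). So rounding changes $t$ and $k$ only by factors $1+o(1)$,
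and $k\ge(1-43\delta)n/s$ for large~$n$. The lemma shows that a.a.s.
\[
\ccl(G_{n,p})\ge k-2\delta\sqrt n\ge(1-45\delta)\frac ns\ge(1-\eps)\frac ns.
\]

\subsection{The graph of unjoined pairs}\label{sec:cand}

We turn to the proof of Lemma~\ref{lem:path}. Cut the first $kt$ vertices of
$P$ into subpaths $B_1,\dots,B_k$ with $t$ vertices each. These are our
\emph{candidates}. The rest of $P$ is a path $Q$ on at least $40\delta n$
vertices, the \emph{reserve}.

Reveal the edges of $G_{n,r}$ between different candidates. Let $H$ be the graph
on $\{B_1,\dots,B_k\}$ whose edges are the pairs of candidates with no edge of
$G_{n,r}$ between them. Then $e(H)$ is binomial, and by~\eqref{eq:hyp} its mean,
and hence its variance, is at most $\delta^2n/2$. By Chebyshev's inequality,
a.a.s.
\[
e(H)\le m:=\lfloor\delta^2n\rfloor.
\]
We condition on any such~$H$. The edges between $Q$ and the candidates have not
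yet been revealed.

\subsection{The greedy algorithm}\label{sec:greedy}

Say that a subpath of $Q$ \emph{touches} $B_i$ if $G_{n,r}$ has an edge between
the two. It is convenient to extend $Q$ by infinitely many dummy vertices, each
joined to each vertex of $B_1\cup\dots\cup B_k$ independently with
probability~$r$. We will see that a.a.s.\ none of them is used.

As long as $H$ has an edge, put $u:=e(H)$ and do the following, breaking ties
according to some fixed order.
\begin{itemize}
\item[(i)] If some candidate has degree greater than $\sqrt u$ in $H$, delete it
from~$H$.
\item[(ii)] Otherwise, take the shortest initial segment of $Q$ which touches
both ends of some edge of~$H$. Assign the segment to this edge. Then remove the
segment from $Q$ and the edge from~$H$.
\end{itemize}
In~(ii) we reveal the edges from $Q$ to the candidates one vertex of $Q$ at a
time, and stop as soon as the segment is found. So at the start of every step,
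nothing has been revealed about the edges from what remains of $Q$ to the
candidates.

Suppose that the algorithm ends without using a dummy vertex. Whenever a segment
was assigned to an edge $B_iB_j$ with $i<j$, add its vertices to~$B_i$. The enlarged
sets are disjoint and connected. Two candidates which were never deleted were
either joined from the outset or had a segment assigned to them, and in both
cases their enlarged sets are joined by an edge. So the surviving candidates
give a complete minor in $P\cup G_{n,r}$.

Each application of~(i) lowers $\sqrt{e(H)}$ by at least $1/2$, because
$u-\sqrt u<(\sqrt u-1/2)^2$. Therefore at most $2\sqrt m\le2\delta\sqrt n$
candidates are deleted, and the minor has the required order. It remains to
show that a.a.s.\ the segments have at most $40\delta n$ vertices in total.

\subsection{The total length of the segments}\label{sec:analysis}

Every step decreases $e(H)$, so each value $u\in\{1,\dots,m\}$ occurs at most
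once. Let $L_u$ be the number of vertices in the segment taken when $e(H)=u$,
with $L_u:=0$ if there is no such segment. Put
$\ell_u:=\lceil\sqrt{n/u}\,\rceil\le2\sqrt{n/u}$.

Condition on any history of the algorithm after which (ii) is about to be
applied with $e(H)=u$. Then $H$ has maximum degree at most~$\sqrt u$. Divide
what remains of $Q$ into consecutive blocks of $\ell_u$ vertices. A given block
touches the candidates independently of each other, each with probability
\[
x:=1-(1-r)^{t\ell_u}\stackrel{\eqref{eq:hyp}}{\ge}1-e^{-1/\sqrt u}\ge\frac1{2\sqrt u}.
\]
Let $X$ be the number of edges of $H$ with both ends touched by this block, so
that $\E X=ux^2$. Among the ordered pairs of edges of $H$, there are $u$ pairs of
equal edges, at most $2u\sqrt u$ pairs sharing exactly one end, and at most
$u^2$ disjoint pairs. Hence
\[
\E X^2\le ux^2+2u^{3/2}x^3+u^2x^4=ux^2(1+x\sqrt u)^2.
\]
Since $x\sqrt u\ge1/2$, the Cauchy--Schwarz inequality gives
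\[
\prob(X>0)\ge\frac{(\E X)^2}{\E X^2}\ge\Big(\frac{x\sqrt u}{1+x\sqrt u}\Big)^2\ge\frac19.
\]

Different blocks behave independently, and the segment ends no later than the
first block with $X>0$. The history determines $L_{u+1},\dots,L_m$, so for every
integer $j\ge0$
\[
\prob(L_u>j\ell_u\mid L_{u+1},\dots,L_m)\le(8/9)^j.
\]
Generating $L_m,\dots,L_1$ in this order, we can therefore couple them with
independent geometric random variables $Z_m,\dots,Z_1$, where
$\prob(Z_u>j)=(8/9)^j$, so that $L_u\le\ell_uZ_u$ for all~$u$. Each $Z_u$ has mean
$9$ and variance~$72$. Thus $S:=\sum_{u=1}^m\ell_uZ_u$ satisfies
\[
\E S\le18\sqrt n\sum_{u=1}^m\frac1{\sqrt u}\le36\sqrt{nm}\le36\delta n
\qquad\text{and}\qquad
\operatorname{Var}S\le288n\sum_{u=1}^m\frac1u=O(n\ln n).
\]
By Chebyshev's inequality, a.a.s.\ $\sum_uL_u\le S\le40\delta n$. This proves
Lemma~\ref{lem:path}, and with it Theorem~\ref{thm:main}.\qed

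\section{Proof of Theorem~\ref{thm:sparse}}\label{sec:sparse}

A graph with a $K_k$ minor, where $k\ge2$, has at least $\binom k2\ge k^2/4$
edges. Since a.a.s.\ $e(G_{n,c/n})\le cn$, the upper bound follows.

For the lower bound we need the following theorem of Ajtai, Koml\'os and
Szemer\'edi~\cite{AKS} (see~\cite{KS2} for a short proof): \emph{for every $c'>1$
there is an $\alpha\in(0,1)$ such that a.a.s.\ $G_{n,c'/n}$ contains a path on at
least $\alpha n$ vertices.}

Put $\gamma:=(c-1)/2$ and $c':=1+\gamma$. Generate $G_{n,c/n}$ as the union of
independent random graphs $G_{n,c'/n}$ and $G_{n,r}$, where
$r:=\gamma/(n-c')\ge\gamma/n$. A.a.s.\ the first of these contains a path $P$ on
at least $\alpha n$ vertices. Set
\[
T:=\max\{10,1/\gamma\},\qquad\delta:=\frac\alpha{8T},\qquad
t:=\lceil T\sqrt n\,\rceil,\qquad k:=\Big\lfloor\frac{\alpha n}{2t}\Big\rfloor.
\]
Then $kt+40\delta n\le\alpha n$ and $(4-o(1))\delta\sqrt n\le k\le4\delta\sqrt n$.
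As $\gamma T\ge1$ and $\gamma T^2\ge10$, we have
\[
rt\ge\frac{\gamma T}{\sqrt n}\ge\frac1{\sqrt n}\qquad\text{and}\qquad
k^2(1-r)^{t^2}\le16\delta^2ne^{-\gamma T^2}\le\delta^2n.
\]
So Lemma~\ref{lem:path} applies, and a.a.s.\
$\ccl(G_{n,c/n})\ge k-2\delta\sqrt n\ge\delta\sqrt n$.\qed

\end{document}
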